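# Non-commutative abelian schemes and Fourier–Mukai duality over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Bassat, Block and Pantev proved that the Moyal quantization of a complex torus is derived equivalent to a formal gerbe on the dual torus. We prove such a duality for abelian schemes over any Noetherian ring, in any characteristic, and without assuming that the deformation is infinitesimal. We determine exactly which gerbes occur. When the reduced base is regular, every gerbe that is trivial along the zero section is dual to a translation invariant star product. We also show that the formal quantizations of an abelian variety are unobstructed in every characteristic, and we identify the dual of each of them.

## 1. Introduction

To first order, an abelian variety $X$ can be deformed in three ways: as a variety, by a star product, or as a gerbe. The Fourier–Mukai transform exchanges the last two. Ben-Bassat, Block and Pantev [BBP] extended this exchange to all orders over $\mathbb C[[\hbar]]$. They matched the Moyal product $\exp(\hbar\Pi)$ on a complex torus with the gerbe $\exp(\hbar B)$ on its dual.

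Their construction needs the exponential function and the uniformization of the torus. In characteristic $p$, or over $\mathbb Z$, neither is available, and it is not evident that an invariant star product with a given bracket exists. The construction also reaches only gerbes that are infinitesimally close to the trivial one.

We remove both restrictions. Let $X$ be an abelian scheme over a Noetherian ring $R$, and let $I\subset R$ be a nilpotent ideal, possibly zero. We consider star products built from invariant differential operators and translations by torsion points. The main theorem, Theorem 4.1, says the following.

* Each of these star products is Fourier–Mukai equivalent to an explicit gerbe on $X^\vee$.
* A gerbe occurs if and only if its reduction modulo $I$ is killed by pullback along some $[n]$. If $R/I$ is regular, **every** gerbe that is trivial along the zero section occurs.
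* Infinitesimal star products correspond bijectively to infinitesimal gerbes, and both are unobstructed. In particular every Poisson structure on an abelian scheme has an invariant quantization.

We then allow all three kinds of deformation at once, over an Artinian local base. Theorem 5.3 shows that the quantizations of an abelian variety of dimension $g$ form a smooth formal scheme of relative dimension $g(2g-1)$. It embeds this scheme in the ordinary deformation space of $X\times X^\vee$ and describes the image. In these terms the duality exchanges the two factors. Mixed characteristic and the prime $2$ are included.

We work algebraically, so non-algebraic complex tori are not treated. The Hochschild computations are collected in an appendix.

### Relation to other works

Toda [To] deformed Fourier–Mukai equivalences to first order. Arinkin, Block and Pantev [ABP] did so to all orders for complex manifolds, when the kernel is a sheaf. Non-formal dualities for complex tori are due to Okuda [Ok] at roots of unity, and to Antweiler and Block [AB], who use $C^\infty$ methods. All these results are over $\mathbb C$. Deformations of derived categories in mixed characteristic are studied by Moore [Mo] and Kurama [Ku]. Their all-order comparison theorems assume $H^0(\wedge^2T)=0$, which fails for abelian varieties of dimension at least two.

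Finite Heisenberg groups were brought into Fourier–Mukai theory by Polishchuk [P1, P2], and the case $I=0$ of Theorem 4.1(a) is close to his theory of kernel algebras. The twisting of products is Drinfeld's; see [GZ]. Our first convolution is computed along the lines of [BBP]. The infinitesimal gerbes form the formal Brauer group of Artin and Mazur [AM]. That an isogeny kills each Brauer class over an algebraically closed field is in [Ol, Lemma 8.1], and cube arguments for Brauer groups go back to Hoobler [Ho].

In Section 5, the mere existence of a dual quantization is not new in substance. It follows from Keller's method [Ke]; see also [An]. What we add is the smoothness, the classification and the identification of the dual. The invariant we use is an infinitesimal version of the symplectic abelian variety of Polishchuk and Orlov [P1, Or].

### Notation and terminology

* $S=\operatorname{Spec}R$. A subscript $0$ on a ring, scheme or gerbe denotes reduction modulo $I$.
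* $X$ has relative dimension $g$ and zero section $e$. Its dual is $Y=X^\vee$.
* $\mathcal P$ is the normalized Poincaré bundle, and $\mathcal P_y$ is its pullback by a scheme-valued point $y$ of $Y$.
* A gerbe is a $\mathbb G_m$-gerbe. Its sheaves of weight $-1$ are indicated by $(\mathfrak G,-1)$.
* $\mathsf D_{qc}$ and $\mathsf D^b_c$ are the unbounded quasi-coherent and the bounded coherent derived categories.
* $\phi_K$ is the integral transform with kernel $K$, and $K*K'$ is the kernel of $\phi_K\circ\phi_{K'}$.

## 2. The commutative situation

The bundle $\mathcal P$ is a biextension. It has compatible isomorphisms
$$\mathcal P_{x+x',y}\cong\mathcal P_{x,y}\otimes\mathcal P_{x',y},\qquad \mathcal P_{x,y+y'}\cong\mathcal P_{x,y}\otimes\mathcal P_{x,y'}.\tag{2.1}$$
There is an invertible $R$-module $\ell$ with
$$Rp_{X*}\mathcal P^{\pm1}\cong e_*\ell[-g],\tag{2.2}$$
and likewise for the projection to $Y$ ([Mu, §13], [La, §1]). The module $H^1(Y,\mathcal O)$ is locally free, and $H^*(Y,\mathcal O)$ is its exterior algebra, compatibly with base change [BBM, 2.5.2].

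The remaining facts are needed only in Section 5. Let $k$ be an algebraically closed field. Put $W=k$ in characteristic zero and $W=W(k)$ otherwise. Deformations are taken over Artinian local $W$-algebras with residue field $k$.

A deformation of an abelian variety, with a chosen section, is an abelian scheme. A morphism between two such is a homomorphism up to translation, and a homomorphism is determined by its reduction [GIT, Chapter 6]. The deformation functor is pro-represented by a power series ring over $W$, and the locus where a given homomorphism lifts is closed [Oo, §2].

For an abelian variety $X$ over $k$ put $Z=X\times X^\vee$. For $z=(x,y)$ let $\mathcal K_z$ be the kernel of $F\mapsto t_{x*}F\otimes\mathcal P_y$. These form a sheaf $\mathcal K$ on $X\times X\times Z$, flat over $Z$. By (2.1) we have, in families,
$$\mathcal K_z*\mathcal K_{z'}\cong\mathcal K_{z+z'}\otimes\mathcal P_{x,y'}^{-1}\cong\mathcal K_{z'}*\mathcal K_z\otimes\mathcal B_{z,z'},\qquad \mathcal B_{z,z'}=\mathcal P_{x',y}\otimes\mathcal P_{x,y'}^{-1}.\tag{2.3}$$
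The bundle $\mathcal B$ defines an isomorphism $\psi:Z\to Z^\vee$ with $\psi^\vee=-\psi$. We use two results of Orlov, valid in any characteristic [Or, 2.8, 2.10, 3.2].

**(O1)** The transform $\phi_{\mathcal K}:\mathsf D^b_c(Z)\to\mathsf D^b_c(X\times X)$ is an equivalence.

**(O2)** The kernel $P$ of an equivalence between abelian varieties $X$ and $X'$ is a sheaf up to shift. There is an isomorphism $f_P:Z\to Z'$ such that $P*\mathcal K_z\cong\mathcal K'_{f_P(z)}*P$ in families, up to a line bundle on $Z$.

For the Poincaré bundle, $f_P$ exchanges the two factors up to sign.

## 3. Star products and gerbes

### 3.1. Invariant operators and their symbols

We first construct a substitute for the universal cover of $Y$. Fix $n\ge1$ and put $q=[n]:X\to X$. Let $H_m$ be the $m$-th infinitesimal neighborhood of $X[n]$ in $X$. It is finite and locally free over $S$, and $H=\bigcup_mH_m$ is a subgroup functor of $X$. Put
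$$\mathcal F=\varinjlim_m\big(p_{Y*}(\mathcal P|_{H_m\times Y})\big)^\vee .$$
Convolution, using the first isomorphism in (2.1), makes $\mathcal F$ a commutative $\mathcal O_Y$-algebra. It is faithfully flat. For an affine scheme $V$ and $y\in Y(V)$, a section $\theta$ of $y^*\mathcal F$ acts on sections of $\mathcal P_y$ over $q^{-1}(U)\times V$ by
$$(\theta s)(x)=\langle\theta,\ h\mapsto s(x+h)\rangle .$$
The fibre of $\mathcal F$ at $0$ is the Hopf algebra $D$ of distributions on $H$. For $n=1$ this is the algebra of invariant differential operators on $X$, including divided powers.

Let $\widetilde Y=\operatorname{Spec}_Y\mathcal F$. Its points over $y$ are the multiplicative trivializations of $\mathcal P_y|_H$. The second isomorphism in (2.1) multiplies these. So $\widetilde Y$ is a commutative group scheme, and it is a torsor over $Y$ under $G=\operatorname{Spec}D$.

A multiplicative trivialization over $X[n]$ descends $\mathcal P_y$ along $q$. Hence $\widetilde Y\to Y$ factors through $[n]:Y\to Y$. The induced map $G\to Y[n]$ is Cartier dual to $X[n]\subset H$.

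We regard an operator $\theta$ as a function $\theta(a)$ on the fibre $\widetilde Y_y$, called its *symbol*. The letters $\xi,\eta$ denote points of $G$, and $\mu$ denotes ordinary multiplication. Addition on $\widetilde Y$ is the transpose of multiplication of sections over $H$. This gives the Leibniz rule
$$\theta(ss')=\mu\big(\theta(a+b)(s\otimes s')\big),\qquad s\in\mathcal P_y,\ s'\in\mathcal P_{y'}.\tag{3.1}$$
Identities between operators can therefore be checked on symbols.

**Lemma 3.1.** *For every $R$-module $M$ we have $R\Gamma(\widetilde Y,M\otimes_R\mathcal O)=M$.*

**Proof.** We have $\mathcal F=p_{Y*}(\mathcal P^{-1}\otimes p_X^*\mathcal D)$, where $\mathcal D=\varinjlim\omega_{H_m/S}$. Since $X[n]$ is regularly embedded of codimension $g$, duality identifies $\mathcal D$ with the local cohomology complex $R\underline\Gamma_{X[n]}(\omega_{X/S})[g]$. The zero section lies in $X[n]$, so (2.2) gives
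$$R\Gamma(Y,\mathcal F)=Le^*\mathcal D\otimes\ell[-g]=e^*\omega_{X/S}\otimes\ell .$$
This is an invertible module in degree zero. By flatness its formation commutes with tensoring by $M$. The section $1$ is nonzero on every fibre, so it is a generator. $\square$

In characteristic zero and for $n=1$, the group $\widetilde Y$ is the universal vector extension, and the lemma is due to Laumon [La]. Compare also [MR] over a field.

### 3.2. Non-commutative abelian schemes

**Definition 3.2.** A *cocycle of level $n$* is a unit $J$ on $G\times G$ with $J(0,0)=1$ and
$$J(\xi,\xi')J(\xi+\xi',\xi'')=J(\xi',\xi'')J(\xi,\xi'+\xi''),$$
whose reduction modulo $I$ is pulled back from $Y_0[n]\times Y_0[n]$.

A *gauge transformation* is a unit $\gamma$ on $G$ with $\gamma(0)=1$, whose reduction is pulled back from $Y_0[n]$. It multiplies $J$ by $\gamma(\xi+\xi')\gamma(\xi)^{-1}\gamma(\xi')^{-1}$.

A *twist* consists of cocycles $J_i$ over a Zariski cover of $S$, related by gauge transformations with $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$.

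By (3.1), a cocycle defines an associative product with unit $1$,
$$f\star f'=\mu\big(J(f\otimes f')\big),$$
on $q_*\mathcal O_X$. The product commutes with translations. A gauge transformation acts as an isomorphism between two such products. So a twist, again denoted $J$, defines a sheaf of algebras $\mathcal A_J$. We put $\mathbb X_J=(X,\mathcal A_J)$. Modulo $I$ the functions pulled back by $q$ are central, and $\mathcal A_J$ is a locally free algebra of finite rank over them.

**Examples.** Cocycles of level one are exactly the invariant bidifferential star products on $\mathcal O_X$ that are trivial modulo $I$.

1. In characteristic zero $D=\operatorname{Sym}(\operatorname{Lie}X)$, and $J=\exp(\hbar\Pi)$ is the Moyal product.
2. For an ordinary abelian variety over $k$ we have $G=\mathbb Z_p^g$. Over an Artinian $k$-algebra we may take $J=\prod_{i<j}t_{ij}^{\xi_i\xi'_j}$ with $t_{ij}\in1+I$.
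3. At level $n$ over $\mathbb C$, any cocycle on $(\mathbb Z/n)^{2g}$ gives a twist. It need not be close to $1$.

Call a module over $\mathcal O(q^{-1}U)$ *equivariant* if it has an action of $D$ satisfying the Leibniz rule. The formulas $f\star m=\mu J(f\otimes m)$ and $m\star f=\mu J(m\otimes f)$ turn an equivariant left module, right module or bimodule $M$ into one over $\mathcal A_J(U)$. We denote it by $M_J$. For $R$-flat equivariant modules there is a natural isomorphism
$$N_J\otimes^L_{\mathcal A_J(U)}M_J\cong N\otimes^L_{\mathcal O(q^{-1}U)}M.\tag{3.2}$$
Indeed, by the cocycle identity, the operators with symbols $J(\xi_0,\xi_1)J(\xi_0+\xi_1,\xi_2)\cdots$ identify the two bar complexes.

### 3.3. The dual gerbe and the Poincaré sheaf

Let $J$ be a cocycle. For $V$ affine and $y\in Y(V)$, consider the units $u$ on $G\times\widetilde Y_y$ such that
$$u(\xi,\xi'+a)\,u(\xi',a)=J(\xi,\xi')\,u(\xi+\xi',a).\tag{3.3}$$
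A morphism $u\to u'$ is a unit $v$ on $\widetilde Y_y$ with $u'(\xi,a)v(a)=v(\xi+a)u(\xi,a)$. Let $\mathfrak G_J\to Y$ be the associated fppf stack. A gauge transformation acts by $u\mapsto\gamma(\xi)^{-1}u$, so $\mathfrak G_J$ is defined for every twist.

**Lemma 3.3.** *The stack $\mathfrak G_J$ is a gerbe, and $[n]^*\mathfrak G_J$ is trivial modulo $I$.*

**Proof.** By faithfully flat descent, the automorphisms of $u$ are the units on $V$. The ratio of two solutions of (3.3) is a descent datum for a line bundle on $V$. So any two solutions are locally isomorphic.

A point $a_0\in\widetilde Y_y(V)$ gives the solution
$$u(\xi,a)=J(\xi,a-a_0).\tag{3.4}$$
Modulo $I$, this formula needs only a point $y'$ with $ny'=y$. The same holds for the morphisms $\gamma_{ij}(a-a_0)$ that glue these solutions over $S$. This trivializes $[n]^*\mathfrak G_J$ modulo $I$.

Over an affine open subset of the cover $[n]:Y\to Y$, the solution lifts through the powers of $I$. The obstructions lie in the second cohomology of the Amitsur complex of $\widetilde Y_y\to V$, which vanishes. $\square$

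The gerbe $\mathfrak G_J$ is the quotient of $\widetilde Y$ by a Heisenberg extension of $G$. In the Moyal case, the analytic torsor $\widetilde Y\to Y$ is induced from the universal cover. Restricting $J$ to the period lattice gives the Heisenberg group of [BBP], up to sign conventions.

Given $u$, put $w(b,\xi)=u(\xi,-b-\xi)$ for $b\in\widetilde Y_{-y}$. Define
$$f\star s=\mu\big(u(f\otimes s)\big)\quad(s\in\mathcal P_y),\qquad s'\star f=\mu\big(w(s'\otimes f)\big)\quad(s'\in\mathcal P_y^{-1}).$$
Equation (3.3) says that the first formula is a left action of $\mathcal A_J$. With $a=-b-\xi-\xi'$, it says that the second is a right action. A morphism $v$ intertwines the left actions, and $v(-b)^{-1}$ intertwines the right actions.

We obtain a sheaf $\mathbb P$ of weight $1$ on $\mathbb X_J\times\mathfrak G_J$ and a sheaf $\mathbb Q$ of weight $-1$ on $\mathfrak G_J\times\mathbb X_J^{op}$. Both are locally free of rank one. For $\mathbb P$ modulo $I$, use (3.4) and a local generator of $\mathcal P_y$ that is invariant under $X[n]$. The argument for $\mathbb Q$ is symmetric, and flatness gives the assertion over $R$.

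## 4. The equivalence of categories

### 4.1. Categories of sheaves

Apart from gerbes, our spaces are flat nilpotent thickenings of coherent algebras on smooth separated schemes. In Section 5 the thickenings will be algebroid stacks. Over an affine open subset $U$, such a space is given by one Noetherian $R$-algebra $\mathcal A(U)$.

If $f$ lifts a central element, then $\operatorname{ad}f$ is nilpotent, so the powers of $f$ form an Ore set. The restrictions to principal open subsets are these Ore localizations. A module is *quasi-coherent* if it is locally the localization of an $\mathcal A(U)$-module. It is *coherent* if that module is finitely generated. Products are given locally by tensor products over $R$.

Integral transforms and convolutions are computed by finite Čech complexes of derived tensor products over the algebras $\mathcal A(U)$. On a gerbe one tensors sheaves of opposite weights and takes the Čech complex on the underlying scheme. In particular convolution is associative and commutes with derived reduction modulo $I$.

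### 4.2. The main theorem

**Theorem 4.1.** *Let $X$ be an abelian scheme over a Noetherian ring $R$, with dual $Y$. Let $I\subset R$ be a nilpotent ideal.*

**(a)** *For every twist $J$, the transform*
$$\phi_{\mathbb P}:\mathsf D_{qc}(\mathfrak G_J,-1)\longrightarrow\mathsf D_{qc}(\mathbb X_J)$$
*is an equivalence, with inverse $\ell^{-1}\otimes\phi_{\mathbb Q}[g]$. It restricts to an equivalence of the categories $\mathsf D^b_c$.*

**(b)** *A gerbe $\mathfrak G$ on $Y$ is of the form $\mathfrak G_J$ if and only if $[n]^*\mathfrak G_0$ is trivial for some $n\ge 1$. If $R/I$ is regular, this holds if and only if $\mathfrak G$ is trivial along the zero section.*

**(c)** *The map $J\mapsto\mathfrak G_J$ identifies gauge classes of cocycles of level one with the group $H^2(Y,1+I\mathcal O_Y)$ of gerbes trivialized modulo $I$. For every ideal $I'\subset I$, each cocycle of level one over $R/I'$ lifts to $R$.*

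**Proof.** We proceed in six steps.

**Step 1.** We compute $\mathbb P*\mathbb Q$. On $X\times Y\times X$ consider
$$\mathcal M=\mathcal P_{x_1,y}\otimes\mathcal P_{x_2,y}^{-1}=\mathcal P_{x_1-x_2,y}.$$
It is equivariant for simultaneous translation of $x_1$ and $x_2$. As in (3.1), an element $\theta\in D$ acts on it with symbol $\theta(a+b)$. So the two actions on $\mathcal M_J$ have symbols $J(\xi,a+b)$ and $J(a+b,\xi)$.

Given a solution $u$ of (3.3), put $t(a,b)=u(a+b,-b)^{-1}$. Apply (3.3) to the triples $(\xi,a+b,-b)$ and $(a+b,\xi,-b-\xi)$. This gives
$$t(\xi+a,b)\,u(\xi,a)=J(\xi,a+b)\,t(a,b),$$
$$t(a,b+\xi)\,w(b,\xi)=J(a+b,\xi)\,t(a,b).$$
Thus $t$ is an isomorphism of bimodules $\mathbb P\otimes_{\mathcal O_V}\mathbb Q\to\mathcal M_J$.

For a morphism $v:u\to u'$ we have $t'(a,b)\,v(a)\,v(-b)^{-1}=t(a,b)$. A gauge transformation multiplies $t$ by $\gamma(a+b)$, which is its action on $\mathcal M_J$. Hence these isomorphisms descend to $Y$.

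The Čech complex of $\mathcal M$ along $Y$ is a complex of equivariant bimodules. By (2.2), its cohomology is $\ell\otimes\mathcal O_\Delta$ in degree $g$, with the natural action of $D$. The bimodule $(\mathcal O_\Delta)_J$ is the diagonal bimodule of $\mathcal A_J$. Therefore
$$\phi_{\mathbb P}\circ\phi_{\mathbb Q}\cong\ell\otimes(-)[-g].$$

**Step 2.** We compute $\mathbb Q*\mathbb P$ locally on $S$, after the faithfully flat pullback to $\widetilde Y\times\widetilde Y$.

The tautological point $a_0$ makes $\mathcal P_y$ and $\mathcal P_y^{-1}$ equivariant. For the object (3.4), the module $\mathbb P$ is $(\mathcal P_y)_J$. Put $\eta=b+a_0$. The cocycle identity for $(\eta,\xi,-\eta-\xi)$ shows that the operator $J(\eta,-\eta)^{-1}$ identifies $\mathbb Q$ with $(\mathcal P_y^{-1})_J$.

By (3.2), the pullback of $\mathbb Q*\mathbb P$ is the direct image of $\mathcal P_{y_2-y_1}$ along $X$. By (2.2), this is an invertible sheaf on the locus $y_1=y_2$, placed in degree $g$. That property descends. So $\phi_{\mathbb Q}\circ\phi_{\mathbb P}$ is a shift followed by tensoring with a line bundle on $Y$. Both compositions are equivalences, and hence so is $\phi_{\mathbb P}$.

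**Step 3.** A coherent sheaf on either side is a finite extension of coherent sheaves killed by $I$. On these, both transforms are computed modulo $I$. There the kernels are locally free of rank one over coherent algebras, and the projections are proper. So both transforms preserve $\mathsf D^b_c$. This proves (a).

**Step 4.** One implication in the first assertion of (b) is Lemma 3.3. For the converse, let $\tau'$ be an object of $\mathfrak G_0$ over the cover $[n]:Y_0\to Y_0$. The torsors $\operatorname{Isom}(\tau',t_h^*\tau')$ define a map
$$c:Y_0[n]\to\operatorname{Pic}_{Y_0/S_0},\qquad c(h+h')=c(h)+t_h^*c(h').$$
The Néron–Severi groups of the geometric fibres are torsion free, and translations act trivially on them. So $c$ lands in the open subgroup $\operatorname{Pic}^0$. Translations act trivially there too, so $c$ is a homomorphism and $[n]^*c=nc=0$.

Put $\tau_0=[n]^*\tau'$, an object over the cover $[n^2]$. By what we have just shown, the torsor $\operatorname{Isom}(\tau_0,t_h^*\tau_0)$ on $Y_0[n^2]\times Y_0$ is pulled back from the finite scheme $Y_0[n^2]$. Zariski locally on $S$ it therefore has a section $\lambda_0$.

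Now take $\widetilde Y$ and $G$ of level $n^2$, and pull back $\tau_0$ and $\lambda_0$. By Lemma 3.1, applied to the modules $I^j/I^{j+1}$, the object $\tau_0$ lifts to an object $\tau$ of $\mathfrak G$ over $\widetilde Y$. By the same lemma, applied to $D\otimes I^j/I^{j+1}$, the section $\lambda_0$ lifts to
$$\lambda(\xi,a):\tau(a)\xrightarrow{\ \sim\ }\tau(\xi+a).$$
Rescale so that $\lambda(0,a)$ is the identity, and define $J$ by
$$\lambda(\xi+\xi',a)=J(\xi,\xi')\,\lambda(\xi,\xi'+a)\,\lambda(\xi',a).$$
By Lemma 3.1, $J$ does not depend on $a$. It is thus a cocycle of level $n^2$. The ratios of the local choices of $\lambda$ are gauge transformations, so we obtain a twist.

Equation (3.3) says exactly that $u\lambda$ is a descent datum on $\tau$ along $\widetilde Y_y\to V$. Faithfully flat descent gives a morphism of gerbes $\mathfrak G_J\to\mathfrak G$ that is the identity on $\mathbb G_m$. It is therefore an isomorphism.

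**Step 5.** If $[n]^*\mathfrak G_0$ is trivial, then $\mathfrak G_0$ is trivial along the zero section. So is $\mathfrak G$, since $S$ is affine.

Conversely, suppose $R_0$ is regular and the class $\alpha$ of $\mathfrak G_0$ vanishes on the zero section. We may assume $R_0$ is a domain, with fraction field $K$. The group $H^2(Y_0,\mathbb G_m)$ injects into the Brauer group of the function field [Gr]. So it is torsion, and it suffices to kill $\alpha$ on $Y_K$.

First work over $\overline K$. A class of order $m$ prime to the characteristic comes from $H^2(Y_{\overline K},\mu_m)$, on which $[m]^*=0$. A class of order $p^r$ in characteristic $p$ is killed by $[p^r]^*$. Indeed, $[p^r]$ factors through the $r$-th power of Frobenius, and the absolute Frobenius acts on $H^2(\mathbb G_m)$ as multiplication by $p$.

So we may assume that $\alpha$ vanishes over $\overline K$. By the Leray spectral sequence and the condition on the zero section, $\alpha$ is then determined by a class in $H^1(K,\operatorname{Pic}_{Y_K})$. This class has some finite order $d$. On the Picard scheme the theorem of the cube gives
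$$[2d]^*=d(2d+1)+d(2d-1)[-1]^*.$$
Hence $[2d]^*\alpha=0$. This proves (b).

**Step 6.** Let $n=1$. The Amitsur complex $\mathcal C^\bullet=D^{\otimes\bullet}\otimes\mathcal F$ of $\widetilde Y\to Y$ is an $R$-flat resolution of $\mathcal O_Y$. Filtering by powers of $I$ shows that the multiplicative complex $1+I\mathcal C^\bullet$ resolves $1+I\mathcal O_Y$. By Lemma 3.1 its terms are acyclic, with global sections $1+ID^{\otimes\bullet}$. Hence
$$H^2(1+ID^{\otimes\bullet})\cong H^2(Y,1+I\mathcal O_Y).$$
This isomorphism sends a cocycle to the gerbe of its local primitives, which is $\mathfrak G_J$.

For the lifting assertion we may assume $II'=0$. We must show that the connecting map
$$\delta:H^2\big(Y,1+(I/I')\mathcal O\big)\to H^3(Y,\mathcal O)\otimes I'$$
vanishes. Let $\epsilon_i$ be the endomorphism of $Y^3$ that sets the $i$-th coordinate to zero, and put $\varpi=\prod_i(1-\epsilon_i^*)$.

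On $H^*(Y^3,\mathcal O)\otimes M$, the idempotent $\varpi$ projects onto the Künneth components whose three degrees are all positive. So it vanishes in degree two. By dévissage it vanishes on $H^2(Y^3,1+(I/I')\mathcal O)$. If $s:Y^3\to Y$ is the sum, it follows that $\varpi s^*\delta=\delta\varpi s^*=0$.

But in degree three, $\varpi s^*$ is the antisymmetrization $\wedge^3H^1\to(H^1)^{\otimes3}$. This is locally split injective over any ring. Hence $\delta=0$. $\square$

**Corollary 4.2.** *Let $X$ be an abelian scheme over a Noetherian ring, and let $\Pi\in\wedge^2\operatorname{Lie}X$. There is an invariant star product on $\mathcal O_X[[\hbar]]$ with commutator $\hbar\Pi$ modulo $\hbar^2$. Every such product is Fourier–Mukai dual to a formal gerbe on $X^\vee$, compatibly modulo all powers of $\hbar$.*

**Proof.** Write $\Pi=\sum a_i\wedge b_i$. Then $1+\hbar\sum a_i\otimes b_i$ is a cocycle modulo $\hbar^2$. Lift it successively by Theorem 4.1(c). The constructions of $\mathfrak G_J$ and $\mathbb P$ commute with reduction, so part (a) applies compatibly. $\square$

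## 5. Deformations in all directions

Let $X$ now be an abelian variety over $k$. Let $R$ be an Artinian local $W$-algebra with residue field $k$ and maximal ideal $\mathfrak m$. A *quantization* $\mathbb X$ of $X$ is a flat $R$-linear algebroid stack on $X$, together with an identification of its reduction with $\mathcal O_X$. This includes deformations of the variety, star products, gerbes, and their combinations. Let $\operatorname{Quant}_X(R)$ be the set of equivalence classes.

### 5.1. The double of a quantization

Apply Proposition A.3 to the kernel $\mathcal K$ of (O1). It gives a unique quantization $\mathbb Z$ of $Z=X\times X^\vee$ for which $\mathcal K$ lifts to an equivalence
$$\mathsf D_{qc}(\mathbb Z)\cong\mathsf D_{qc}(\mathbb X\times\mathbb X^{op}).\tag{5.1}$$

**Proposition 5.1.** *The local algebras of $\mathbb Z$ are commutative.*

**Proof.** Under (5.1), the diagonal bimodule corresponds to an object with derived reduction $\mathcal O_0$. This object is a sheaf supported at $0$, free of rank one over $R$. So the local algebra at $0$ has a homomorphism to $R$ that lifts evaluation at $0$.

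By induction on the length of $R$, assume that $\mathbb Z$ is commutative modulo an ideal $\mathfrak a$ with $\mathfrak m\mathfrak a=0$. The commutators then define a global section of $T_Z\otimes T_Z\otimes\mathfrak a$. The homomorphism to $R$ kills commutators, so this section vanishes at $0$. Since $T_Z$ is trivial, it vanishes everywhere. $\square$

Thus $\mathbb Z$ is a gerbe on an abelian scheme $\mathcal Z(\mathbb X)$ deforming $Z$. We call $\mathcal Z(\mathbb X)$ the *double* of $\mathbb X$. Its formation commutes with base change. The double of an ordinary deformation $\mathcal X$ is $\mathcal X\times\mathcal X^\vee$.

Let $\mathcal T$ be a smooth separated $R$-scheme of finite type with closed fibre $T$, and let $z:T\to Z$ be a morphism. A *family over $z$* is an object of $\mathsf D_{qc}(\mathbb X\times\mathbb X^{op}\times\mathcal T)$ whose reduction is isomorphic to $\mathcal K_z$ locally on $T$.

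**Lemma 5.2.** *The sheaf of local isomorphism classes of families over $z$ is the sheaf of lifts $\mathcal T\to\mathcal Z(\mathbb X)$ of $z$. The sheaf of endomorphisms of a family is $\mathcal O_{\mathcal T}$.*

**Proof.** By Lemma A.1, families correspond to objects on $\mathbb Z\times\mathcal T$ that reduce to a line bundle on the graph of $z$. Locally, such an object is a free $\mathcal O_{\mathcal T}$-module of rank one with a commuting action of $z^{-1}\mathcal O_{\mathcal Z(\mathbb X)}$. Such an action is the same as a lift of $z$. $\square$

### 5.2. The classification

Let $\operatorname{Sp}_Z\subset\operatorname{Def}_Z$ be the closed locus where $\psi$ lifts. Equivalently, it is the locus where $\mathcal B$ lifts. Put $\nu=g(2g-1)$.

**Theorem 5.3.**

**(a)** *The functor $\operatorname{Quant}_X$ is pro-represented by $W[[t_1,\dots,t_\nu]]$.*

**(b)** *The double is a closed embedding $\operatorname{Quant}_X\to\operatorname{Sp}_Z$. It is an isomorphism if $\operatorname{char}k\ne2$. In characteristic $2$, its image is the unique irreducible component that contains the $W$-points $\mathcal X\times\mathcal X^\vee$.*

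**(c)** *Let a sheaf $P$ be the kernel of an equivalence from $X$ to an abelian variety $X'$. Then $P$ lifts to an $R$-flat module on $\mathbb X'\times\mathbb X^{op}$ if and only if $f_P$ lifts to an isomorphism $\mathcal Z(\mathbb X)\to\mathcal Z(\mathbb X')$. For each $\mathbb X$ this holds for exactly one $\mathbb X'$. Every such lift gives equivalences on $\mathsf D_{qc}$ and $\mathsf D^b_c$.*

**Proof.** **Step 1.** We show that quantizations are unobstructed. Consider a small extension of $R$ with kernel $\mathfrak a$. Let $o,o'\in HH^3(X)\otimes\mathfrak a$ be the obstructions to lifting $\mathbb X$ and $\mathbb X^{op}$. The obstruction for their product is $o\otimes1+1\otimes o'$. By Proposition A.3, it corresponds up to sign to the obstruction for the gerbe $\mathbb Z^{op}$.

The abelian scheme $\mathcal Z(\mathbb X)$ lifts. So this last obstruction lies in the image of $H^3(Z,\mathcal O)\otimes\mathfrak a$. Lemma A.4 gives $o=0$.

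**Step 2.** Suppose a quantization over $k[\epsilon]$ has trivial double. Then $\mathbb Z^{op}$ is a gerbe on the trivial deformation, so its class comes from $H^2(Z,\mathcal O)$. Lemma A.4, now in degree two, shows that the class of $\mathbb X$ is zero. Thus the double is injective on tangent spaces.

The functor $\operatorname{Quant}_X$ is the deformation functor of an associative algebra, so it satisfies Schlessinger's conditions (H1) and (H2) [Sch]. Its tangent space therefore acts transitively on the lifts across a small extension. The corresponding action for $\operatorname{Def}_Z$ is free. By induction, $\operatorname{Quant}_X(R)\to\operatorname{Def}_Z(R)$ is injective for every $R$.

This injectivity implies (H4). By Lemma A.4, the tangent space $HH^2(X)$ has dimension $\nu$. Together with Step 1 this proves (a), and shows that the double is a closed embedding in $\operatorname{Def}_Z$.

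**Step 3.** We show that $\mathcal B$ lifts. Put $\mathcal Z=\mathcal Z(\mathbb X)$. By Lemma 5.2 there are tautological families over small open subsets of $\mathcal Z$. Let $K_1$ and $K_2$ be two of them.

By (2.3), the convolutions $K_1*K_2$ define a morphism $\mathcal Z\times\mathcal Z\to\mathcal Z$ lifting addition. By rigidity it is addition followed by a translation, so it is symmetric. Hence $K_1*K_2$ and $K_2*K_1$ are locally isomorphic, and
$$\mathcal Hom(K_2*K_1,\ K_1*K_2)$$
is a line bundle on an open subset of $\mathcal Z\times\mathcal Z$. Isomorphisms between different choices of $K_i$ are unique up to units, and these units act trivially on this bundle. So the bundles glue to a lift of $\mathcal B$.

**Step 4.** We compute the tangent module of $\operatorname{Sp}_Z$ at a point $\mathcal Z\in\operatorname{Sp}_Z(R)$. Identify $H^1(\mathcal Z,\mathcal O)$ with $L=\operatorname{Lie}\mathcal Z$ by $\psi$. A deformation over $R[\epsilon]$ then has a Kodaira–Spencer class $\sum v_i\otimes w_i\in L\otimes L$.

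The obstruction to extending $\mathcal B$ is the product of $c_1(\mathcal B)$ with the Kodaira–Spencer class of $\mathcal Z\times\mathcal Z$. Up to sign, $c_1(\mathcal B)$ is the differential of the homomorphism attached to $\mathcal B$, which is $(v,v')\mapsto(-v',v)$. So the obstruction is
$$\pm\sum(v_i\otimes w_i+w_i\otimes v_i)\in L\otimes L\subset H^2(\mathcal Z\times\mathcal Z,\mathcal O).$$
The tangent module therefore consists of the skew-symmetric tensors.

If $\operatorname{char}k\ne2$, the tangent space at the closed point has dimension $\nu$. Since $\operatorname{Sp}_Z$ contains a smooth closed subscheme of relative dimension $\nu$, the two coincide.

In characteristic $2$, let $\Lambda$ be the ring of $\operatorname{Sp}_Z$. Let $\mathfrak p\subset\Lambda$ be the ideal of any $W$-point of $\operatorname{Quant}_X$. Apply the computation to the rings $W/2^r$ and pass to the limit. We find that $\operatorname{Hom}_W(\mathfrak p/\mathfrak p^2,W)$ is the module of skew-symmetric tensors over $W$, which has rank $\nu$.

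So $\Lambda_{\mathfrak p}$ has embedding dimension $\nu$. By (a) it has a regular quotient of dimension $\nu$, and it must equal this quotient. Hence $\operatorname{Quant}_X$ is the only component through $\mathfrak p$. This proves (b).

**Step 5.** Let $\widetilde P$ be a lift of $P$. By Lemma A.1, the functors $K\mapsto\widetilde P*K$ and $K'\mapsto K'*\widetilde P$ are both equivalences onto $\mathsf D_{qc}(\mathbb X'\times\mathbb X^{op}\times\mathcal T)$. By (O2), they match families over $z$ with families over $f_P\circ z$. Apply Lemma 5.2 to the tautological families. We obtain a lift of $f_P$, which is an isomorphism by flatness.

Conversely, suppose $f_P$ lifts. Proposition A.3 gives a unique quantization $\mathbb X''$ of $X'$ for which $P$ lifts. By the previous paragraph, $\mathbb X'$ and $\mathbb X''$ have the same double. So they are equivalent by Step 2. The last assertion of (c) is Lemma A.1. $\square$

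**Example.** Let $X$ be ordinary of characteristic $p$, and let $T=T_pX(k)\oplus T_pX^\vee(k)$. Serre–Tate theory [Ka, Theorem 2.1] and $\psi$ identify $\operatorname{Def}_Z$ with the bilinear forms $T\times T\to\widehat{\mathbb G}_m$. The locus $\operatorname{Sp}_Z$ consists of the skew-symmetric forms. Its component through the canonical lift consists of the alternating ones. So, for every $p$,
$$\operatorname{Quant}_X\cong\operatorname{Hom}\big(\wedge^2T,\ \widehat{\mathbb G}_m\big),$$
and Fourier–Mukai duality exchanges the two summands of $T$, up to sign.

## Appendix A. Deforming kernels

We keep the conventions of Section 5. Here $X$ and $X'$ may be any smooth projective varieties over $k$.

**Lemma A.1.** *Let $K$ be a kernel on $\mathbb X'\times\mathbb X^{op}$ whose reduction is the kernel of an equivalence $\mathsf D^b_c(X)\to\mathsf D^b_c(X')$. For every quantization $\mathbb T$ of a smooth variety, the functor*
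$$F=K*(-):\mathsf D_{qc}(\mathbb X\times\mathbb T)\to\mathsf D_{qc}(\mathbb X'\times\mathbb T)$$
*is an equivalence. It restricts to an equivalence on $\mathsf D^b_c$.*

**Proof.** Let $i$ be the inclusion of the closed fibre. The functor $F$ commutes with $i_*$ and $Li^*$, compatibly with adjunction, and its reduction is an equivalence.

Since $R$ has finite length, every object is a finite extension of objects $i_*N$. We have $R\operatorname{Hom}(M,i_*N)=R\operatorname{Hom}(Li^*M,N)$, so $F$ is fully faithful. Its image contains all objects $i_*N'$, so it is essentially surjective. Finally, $\mathsf D^b_c$ is the triangulated hull of the objects $i_*N$ with $N$ coherent. $\square$

Choose a finite affine cover $(U_\sigma)$ of $X$, indexed by a join-semilattice, with $U_{\sigma\vee\tau}=U_\sigma\cap U_\tau$. Its Gerstenhaber–Schack *diagram algebra* is
$$A=\bigoplus_{\sigma\le\tau}\mathcal O(U_\tau)\,e_{\tau\sigma},$$
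with matrix multiplication. By Zariski descent, $F\mapsto\bigoplus F(U_\sigma)$ embeds $\mathsf D_{qc}(X)$ fully faithfully in $\mathsf D(A)$. The diagram algebra of a product is the tensor product of the diagram algebras.

Quantizations of $X$ correspond bijectively to flat deformations of $A$; see [Lo, DLL]. Given a quantization, lift the trivial object to an object $o_\sigma$ over each $U_\sigma$, and form $\bigoplus\operatorname{Hom}(o_\sigma|_{U_\tau},o_\tau)$. Conversely, lift the idempotents and the elements $e_{\tau\sigma}$, and localize as in Section 4.1. By Nakayama's lemma, a flat deformation of the module of a quasi-coherent sheaf again comes from a quasi-coherent sheaf.

Write $HH^*(X)=HH^*(A)$. First-order quantizations have classes in $HH^2(X)$. Obstructions lie in $HH^3(X)$ and are represented by associators.

Let $P$ be a coherent sheaf on $X'\times X$, and let $M$ be its $A'\otimes A$-module. Tensoring with $M$ gives an algebra homomorphism
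$$\chi_X:HH^*(X)\to\operatorname{Ext}^*_{A'\otimes A}(M,M)=\operatorname{Ext}^*(P,P).$$
The next argument is the censoring argument of Lowen and Van den Bergh [LV].

**Lemma A.2.** *If $P$ is the kernel of an equivalence, then $\chi_X$ and $\chi_{X'}$ are isomorphisms.*

**Proof.** The map $\chi_X$ is obtained by applying $R\operatorname{Hom}_{A\otimes A^{op}}(A,-)$ to $A\to R\operatorname{Hom}_{A'}(M,M)$.

Let $j_\sigma$ be the inclusion of $U_\sigma$. The $\sigma$-component of $M$ represents $\phi_P(j_{\sigma*}\mathcal O)$. So the $(\tau,\sigma)$-component of $R\operatorname{Hom}_{A'}(M,M)$ is $R\operatorname{Hom}_X(j_{\sigma*}\mathcal O,j_{\tau*}\mathcal O)$. For $\sigma\le\tau$ this is $\mathcal O(U_\tau)$, the corresponding component of $A$.

The bar resolution of $A$ relative to its idempotents involves only the components with $\sigma\le\tau$. Hence $\chi_X$ is an isomorphism. The other case is symmetric. $\square$

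**Proposition A.3.** *Let a sheaf $P$ be the kernel of an equivalence. The condition that $P$ lifts to a flat module on $\mathbb X'\times\mathbb X^{op}$ defines a bijection between the quantizations of $X$ and those of $X'$. The first-order classes and the obstructions of $\mathbb X^{op}$ and $\mathbb X'$ correspond, up to sign, under $\chi_{X'}^{-1}\chi_X$.*

**Proof.** Following Keller [Ke], consider the linear category with two objects, with endomorphism algebras $A^{op}$ and $A'$, and with $M$ as the morphisms from the first object to the second. Let $C$ be its Hochschild complex. The restriction $C\to C(A^{op})\oplus C(A')$ is surjective, and it gives a long exact sequence
$$\cdots\to H^r(C)\to HH^r(X)\oplus HH^r(X')\xrightarrow{\ \chi_X\pm\chi_{X'}\ }\operatorname{Ext}^r(P,P)\to\cdots.$$
By Lemma A.2, each of the two restrictions has acyclic kernel.

Fix a deformation of one of the two algebras. Suppose it has been extended to a deformation of the category modulo $\mathfrak a$, where $\mathfrak m\mathfrak a=0$. Flat $R$-modules are free, so we can lift the remaining products arbitrarily. The associator is a $3$-cocycle in the acyclic kernel, with coefficients in $\mathfrak a$. It can therefore be removed.

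Two lifts differ by a $2$-cocycle in the same kernel, so they are isomorphic. This proves existence and uniqueness in both directions. The classes of the two algebras are the restrictions of the class of the category, which gives the last assertion. $\square$

A simplicial cochain $c(\sigma_0\le\dots\le\sigma_r)\in\mathcal O(U_{\sigma_r})$ defines the Hochschild cochain $(a_r,\dots,a_1)\mapsto c\,a_r\cdots a_1$. This gives an algebra homomorphism $H^*(X,\mathcal O)\to HH^*(X)$.

The diagram algebra of an infinitesimal gerbe is that of the underlying scheme, with the product multiplied by a simplicial $2$-cocycle $c$. So a gerbe on the trivial first-order deformation has its class in the image of $H^2(X,\mathcal O)$. If the underlying scheme lifts across a small extension, lift $c$ as a cochain. The associator is given by the coboundary of this cochain, so the obstruction lies in the image of $H^3(X,\mathcal O)\otimes\mathfrak a$.

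**Lemma A.4.** *Let $X$ be an abelian variety. Then $HH^*(X)\cong\wedge^*\operatorname{Lie}Z$, and $HH^*(X\times X)=HH^*(X)\otimes HH^*(X)$. Identify $HH^*(Z)$ with $HH^*(X\times X)$ by means of $\mathcal K$. For $r\ge2$, the image of $H^r(Z,\mathcal O)$ has zero intersection with*
$$\big(HH^r(X)\otimes1\big)\oplus\big(1\otimes HH^r(X)\big).$$

**Proof.** Lemma A.2 and (O1) give
$$HH^*(X)\cong\operatorname{Ext}^*(\mathcal O_\Delta,\mathcal O_\Delta)\cong\operatorname{Ext}_Z^*(\mathcal O_0,\mathcal O_0)=\wedge^*\operatorname{Lie}Z.$$
The Künneth formula for $\mathcal O_\Delta\boxtimes\mathcal O_\Delta$ then gives $HH^*(X\times X)=\wedge^*(L_1\oplus L_2)$, where $L_1$ and $L_2$ are the two copies of $HH^1(X)$.

Let $N\subset L_1\oplus L_2$ be the image of $H^1(Z,\mathcal O)$. The image of $H^r(Z,\mathcal O)$ is $\wedge^rN$. Consider restriction to the fibre over $0\in Z$:
$$\operatorname{Ext}^1(\mathcal K,\mathcal K)\to\operatorname{Ext}^1(\mathcal O_\Delta,\mathcal O_\Delta).$$
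It kills $N$, because the extensions coming from $H^1(Z,\mathcal O)$ split over each affine chart of $Z$. It is injective on $L_1$ and on $L_2$, by Lemma A.2 applied to $\mathcal O_\Delta$. Hence $N\cap L_i=0$, and both projections $N\to L_i$ are injective.

The component of an element of $\wedge^rN$ in $\wedge^{r-1}L_1\otimes L_2$ is its image under
$$\wedge^rN\to\wedge^{r-1}N\otimes N\to\wedge^{r-1}L_1\otimes L_2 .$$
The first map is the comultiplication. It is injective in every characteristic, as one sees on a basis. The second map is injective by the previous paragraph. For $r\ge2$, this component vanishes on $\wedge^rL_1\oplus\wedge^rL_2$, which proves the lemma. $\square$
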